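\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakS}{\mathfrak{S}}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Symplectic automorphisms in characteristic 3]
{Finite groups of symplectic automorphisms of K3 surfaces in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

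\begin{abstract}
We determine all finite groups which act symplectically on a K3 surface in characteristic 3, with no assumption on the order of the group or on the surface. They are the subgroups of five groups. All of them act on the Fermat quartic, except $C_{15}$, $C_3\times D_8$ and $C_3\times D_{10}$. These three groups act only on surfaces of height two, and we realize them by explicit equations. Together with the known results for $p\ge5$, this completes the classification in every odd characteristic.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of S. Mukai \cite{Mu}, the finite groups of symplectic automorphisms of complex K3 surfaces are the subgroups of the Mathieu group $M_{23}$ with at least 5 orbits on 24 letters. We call them \emph{Mukai groups}. I. Dolgachev and J. Keum \cite{DK1} showed that no other group occurs in characteristic $p>0$ under two hypotheses. The group must be \emph{tame}, that is, of order prime to $p$, and the surface and its quotient must not both be supersingular of Artin invariant 1. They also listed the possible tame groups without the second hypothesis, and proved that \emph{wild} groups, of order divisible by $p$, exist only for $p\le 11$.

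H. Ohashi and M. Sch\"utt \cite{OS} finished the tame case. They also found, for every $p$, the finite symplectic groups of the supersingular surface of Artin invariant 1, the \emph{superspecial} surface. Wild groups on arbitrary K3 surfaces were classified by Dolgachev and Keum \cite{DK2} for $p=11$, by B. Wang and Z. Zheng \cite{WZ2} for $p=7$, and by H. Nukui \cite{Nu} for $p=5$. For $p=3$ the superspecial surface is the Fermat quartic. For the other supersingular surfaces Wang and Zheng \cite{WZ1} bounded the power of 3 in the order of the group. The wild groups of these surfaces, and of surfaces of finite height, remained to be determined.

In this paper we remove both hypotheses in characteristic 3. We prove (Theorem \ref{main}) that a finite group acts faithfully and symplectically on some K3 surface if and only if it is a subgroup of one of
$$\PSU_4(3),\qquad 2^2.\frakA_{4,4},\qquad 2^4{:}\frakS_{3,3},\qquad C_3\times D_8,\qquad C_3\times D_{10}.$$
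Here $C_n$ is cyclic of order $n$ and $D_{2n}$ is dihedral of order $2n$. The first three groups, of orders $3\,265\,920$, $1152$ and $576$, are those found in \cite{OS} for the Fermat quartic. The last two are new. It follows (Corollary \ref{odd}) that in odd characteristic the superspecial surface carries every finite symplectic group, with exactly three exceptions, all in characteristic 3.

The usual tool for supersingular surfaces is an embedding of the coinvariant lattice in the Leech lattice. It requires a bound on the discriminant group which is not available when the Artin invariant exceeds 1. We pass instead to overlattices of the N\'eron--Severi lattice. This idea, and the observation that the group meets the Weyl group of the new roots in a $p$-group, are due to Wang and Zheng \cite{WZ1}. We lower the Artin invariant by one at a time and identify this $p$-group with a ternary code (Section 2). If one of the codes is zero, the group acts on a surface of smaller Artin invariant. The main point is that, if none is zero, the codes constrain each other so strongly that the group can be embedded in $\PSU_4(3)$ directly (Section 3).

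For surfaces of finite height (Section 4) we use the slope decomposition of crystalline cohomology, as do \cite{WZ2} and \cite{Nu}, and a lifting argument of J. Jang \cite{Ja}. A computation of a discriminant and the fixed point formula of Deligne and Lusztig then leave only three new groups. They are realized in the last section. We do not treat characteristic 2, and we do not sort the groups by Artin invariant.

Except in Corollary \ref{odd}, the ground field $k$ is algebraically closed of characteristic 3. All actions on surfaces are faithful. We write $X_0$ for the Fermat quartic, and $A\circ B$ for a central product. The following result is used throughout.

\begin{theorem}[{\cite[Theorem 1.2 and the discussion following it]{OS}}]\label{OS}
A finite group acts symplectically on $X_0$ if and only if it is isomorphic to a subgroup of $\PSU_4(3)$, $2^2.\frakA_{4,4}$ or $2^4{:}\frakS_{3,3}$. Every Mukai group has this property.
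\end{theorem}

\section{Lowering the Artin invariant}

For a lattice $L$ we write $A_L=L^\vee/L$. If a group $G$ acts on $L$, then $L^G$ is the invariant sublattice and $L_G$ is its orthogonal complement. We need two standard facts.
\begin{itemize}
\item[(L1)] If $L$ is unimodular at a prime $q$ and $K\subset L$ is primitive and nondegenerate, then the $q$-parts of $A_K$ and $A_{K^\perp}$ are anti-isometric. In particular, the $q$-part of $A_K$ is generated by $\rank L-\rank K$ elements.
\item[(L2)] If $L$ is even, its signature is $4$ modulo $8$, and $A_L$ is an $\bbF_3$-vector space of even dimension, then the quadratic space $A_L$ is not split. This follows from Milgram's formula.
\end{itemize}

Let $N=N_\sigma$ be the N\'eron--Severi lattice of a supersingular K3 surface of Artin invariant $\sigma$, \emph{with the sign reversed}. It is the unique even lattice of signature $(21,1)$ with $A_N\cong\bbF_3^{2\sigma}$, and all values $1\le\sigma\le10$ occur \cite{RS}. A \emph{root} is a vector of norm 2. We call a finite group $G\subset O(N)$ \emph{admissible} if it acts trivially on $A_N$ and $N_G$ is positive definite without roots.

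\begin{theorem}\label{torelli}
Let $X$ be supersingular of Artin invariant $\sigma$. A finite symplectic group of $X$ acts faithfully on $N_\sigma$ as an admissible group. Conversely, every admissible subgroup of $O(N_\sigma)$ is conjugate to one obtained in this way.
\end{theorem}

This is a known form of the crystalline Torelli theorem, proved by Ogus \cite{Og3} for $p\ge5$ and by Bragg and Lieblich \cite[Theorem 5.1.9]{BL} for $p\ge3$. It uses Nygaard's result that an automorphism is symplectic if and only if it is trivial on $A_N$. See \cite[Theorem 3.1]{OS} and \cite[Proposition 1.1 and Section 3]{WZ1}.

An admissible group $G$ is \emph{saturated} if it contains every isometry of $N$ which is trivial on $N^G$ and on $A_N$. Every admissible group lies in a saturated one.

\begin{lemma}\label{ranks}
Let $G$ be admissible and let $g\in G$ have prime order $q$.
\begin{itemize}
\item[(1)] We have $q\le7$. The rank of $N_g$ is $8$, $16$, $18$ for $q=2,5,7$, and it is at least $12$ for $q=3$.
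\item[(2)] If $q=2$, then $A_{N_g}\cong(\bbZ/2)^8$.
\item[(3)] If $q=3$, then no nontrivial element of $G$ acts trivially on $N_g$.
\end{itemize}
\end{lemma}

\begin{proof}
For $q\ne3$, assertion (1) follows from Theorem \ref{torelli} and \cite[Theorem 3.3, Proposition 4.1]{DK1}.

The projection $N^\vee\to N_g^\vee$ is surjective and $(1-g)N^\vee\subset N$. Hence
\begin{equation}\label{disc}
(1-g)N_g^\vee\subset N_g.
\end{equation}
Since $N_g$ has minimum at least 4, its center density is at least $(\det N_g)^{-1/2}$. If $q=3$ and $\rank N_g=2m$, then \eqref{disc} gives $\det N_g\le3^m$. In dimensions $2,4,6,8,10$ the center density of a lattice is at most $1/(2\sqrt3)$, $1/8$, $1/(8\sqrt3)$, $1/16$, $0.06$, respectively \cite[Chapter 1, Table 1.2]{CS}. Each of these numbers is smaller than $3^{-m/2}$, so $m\ge6$. If $q=2$, then $A_{N_g}$ is killed by 2, and the bound in dimension 8 gives $\det N_g\ge2^8$. This proves (1) and (2).

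Suppose that $f\in G$ has prime order and is trivial on $N_g$, where $q=3$. As $\rank N_G\le21$, we have $\rank N_f\le9$, so $f$ is an involution. The lattice $N^g$ contains $N_f$, has rank at most 10, and is unimodular at 2. This contradicts (2) and (L1).
\end{proof}

For the rest of this section $G$ is saturated and $\sigma\ge2$. Let $v\in A_N$ be a nonzero isotropic vector. The overlattice $N(v)=N+\bbZ v$ is isomorphic to $N_{\sigma-1}$, and $G$ acts on it. Put
$$R_v=\{r\in N^\vee\cap(N_G\otimes\bbQ)\ :\ r^2=2,\ r+N=v\}.$$
This set is $G$-invariant, and the roots of $N(v)$ orthogonal to $N^G$ are the elements of $\pm R_v$. A \emph{triple} is a set of three roots with sum zero.

\begin{lemma}\label{triples}
The set $R_v$ is a union of mutually orthogonal triples.
\end{lemma}

\begin{proof}
Let $r\ne r'$ belong to $R_v$. The integer $(r,r')$ is not 1, since $r-r'\in N_G$ is not a root. It is not $-2$, since $v\neq-v$. So it is $0$ or $-1$. As $\sum_{g\in G}gr=0$, for each $r$ there is $r'\in R_v$ with $(r,r')=-1$. Then $r''=-r-r'$ lies in $R_v$. Any other element of $R_v$ has nonpositive products with $r,r',r''$ whose sum is zero, so it is orthogonal to all three.
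\end{proof}

Let $n_v$ be the number of triples and let $M_v$ be the real span of $R_v$. Put $\omega=e^{2\pi i/3}$, $\calO=\bbZ[\omega]$ and $\theta=\sqrt{-3}$. We choose coordinates such that
$$M_v=\bbC^{n_v},\qquad (x,y)=2\,\mathrm{Re}\sum x_i\bar y_i,\qquad R_v=\{\omega^je_i\}.$$
We are free to conjugate a coordinate or to multiply it by $\omega$. The root lattice is $\calO^{n_v}$, and its dual is $(\theta^{-1}\calO)^{n_v}$. We identify $\theta^{-1}\calO/\calO$ with $\bbF_3$ by $(1-\omega)/3\mapsto1$. Thus every vector of the dual lattice has a \emph{class} in $\bbF_3^{n_v}$.

For $c\in\bbF_3^{n_v}$, let $\rho_c$ multiply the $i$-th coordinate by $\omega^{c_i}$ and act trivially on $M_v^\perp$. The $\rho_c$ are exactly the elements of the Weyl group $W_v$ of $\pm R_v$ which preserve $R_v$. Hence
$$C(v)=G\cap W_v$$
is a normal subgroup of $G$ consisting of elements $\rho_c$. We regard it also as a code in $\bbF_3^{n_v}$. The \emph{weight} of a word is the number of its nonzero entries.

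\begin{lemma}\label{descent}
If $C(v)$ is trivial, then $G$ is isomorphic to an admissible subgroup of $O(N_{\sigma-1})$.
\end{lemma}

\begin{proof}
Write $W_vG=W_v\rtimes\Gamma$, where $\Gamma$ is the stabilizer of a Weyl chamber of $\pm R_v$. Then $\Gamma\cong G/C(v)$. Both $G$ and $W_v$ are trivial on $A_{N(v)}$ and on $N^G$, so the same holds for $\Gamma$. Moreover $\Gamma$ fixes the Weyl vector of the chamber, which is orthogonal to no element of $\pm R_v$. So $N(v)_\Gamma$ is definite and has no roots.
\end{proof}

\begin{lemma}\label{code}
Let $x\in N^\vee$ satisfy $(x,v)\equiv1/3\bmod\bbZ$.
\begin{itemize}
\item[(1)] Each coordinate $x_i$ of the projection of $x$ to $M_v$ lies in $-1/3+\theta^{-1}\calO$. Its contribution $2|x_i|^2$ to the norm is $2/9$ if $x_i=-\omega^a/3$, is $8/9$ if $x_i=2\omega^a/3$, and is larger otherwise.
\item[(2)] The vector $(\rho_c-1)x$ lies in $(\theta^{-1}\calO)^{n_v}$ and has class $c$.
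\item[(3)] The code $C(v)$ is the set of classes of vectors of $N(v)\cap M_v$. The weight of a nonzero word is at least $6$ and is divisible by $3$.
\end{itemize}
\end{lemma}

\begin{proof}
The vectors $x$ and $-e_i/3$ both have product $1/3$ modulo $\bbZ$ with each $\omega^je_i$. So $3x_i\in-1+\theta\calO$, which gives (1). Now $(\omega^{c_i}-1)x_i\in(1-\omega^{c_i})/3+\calO$, which gives (2).

If $\rho_c\in G$, then $(\rho_c-1)x\in N\cap M_v$ has class $c$. Conversely, let $c$ be the class of a vector of $N(v)\cap M_v$. Then $y=(\rho_c-1)x$ lies in $N(v)$, and $(y,x)=-y^2/2$ is an integer. Since $(v,x)\not\equiv0$, this forces $y\in N$. The vectors $x$ as in the statement generate $N^\vee$, so $(\rho_c-1)N^\vee\subset N$. As $G$ is saturated, $\rho_c\in G$.

Finally, a word of weight $w$ is the class of a vector of $N(v)\cap M_v$ of norm $2w/3$. This norm is even. It is not 2, because all roots of $N(v)\cap M_v$ have class zero.
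\end{proof}

\section{The exceptional case}

Here we study the groups to which Lemma \ref{descent} does not apply. The goal of this section is the following statement.

\begin{proposition}\label{stuck}
Let $G\subset O(N_\sigma)$ be saturated, with $\sigma\ge2$. Assume that $C(v)$ is nontrivial for every nonzero isotropic $v\in A_N$. Then $G$ is isomorphic to a subgroup of $\PSU_4(3)$.
\end{proposition}

We first describe the two subgroups of $\PSU_4(3)$ which will appear.

\begin{lemma}\label{subgroups}
The following groups embed in $\PSU_4(3)$.
\begin{itemize}
\item[(1)] The group $\bbF_3[C_2^2]\rtimes C_2^2$, where $C_2^2$ acts by the regular representation. It contains $\frakS_3\times\frakS_3$ and every group $C_3\rtimes C_2^2$.
\item[(2)] Any group $E\rtimes\langle\lambda\rangle$, where $E$ is extraspecial of order $3^5$ and exponent $3$ with center $Z$, and either $\lambda$ has order $2$ and acts as $-1$ on $E/Z$, or $\lambda$ has order $4$, inverts $Z$, and has square $-1$ on $E/Z$.
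\end{itemize}
\end{lemma}

\begin{proof}
(1) The group $\PSU_4(3)$ contains $3^4{:}\frakA_6$, with $\frakA_6$ acting faithfully \cite{ATLAS}. An involution of $\frakA_6$ has determinant 1 and is not scalar, so its eigenvalues are $1,1,-1,-1$. Hence a four-subgroup acts by the regular representation. This representation contains all four characters, which gives the last claim.

(2) The involution in $\langle\lambda\rangle$ inverts exactly one element in each coset of $Z$. This identifies $E$ with $E/Z\times Z$, with multiplication
$$(x,z)(x',z')=(x+x',\,z+z'+\tfrac12\langle x,x'\rangle),$$
where $\langle\,,\rangle$ is the commutator form. The element $\lambda$ acts on each factor separately. If $\lambda$ has order 4, then it is self-adjoint and makes $E/Z$ a plane over $\bbF_9$, and $\langle\,,\rangle$ is the trace of a symplectic form over $\bbF_9$. Thus the group is unique up to isomorphism, and the group with $\lambda$ of order 2 is its subgroup of index 2.

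To realize it, take the antidiagonal Hermitian form on $\bbF_9^4$. Let $E$ be the unipotent radical of the stabilizer of the first coordinate point, and let $\lambda=\mathrm{diag}(\zeta,\zeta^{-1},\zeta^3,\zeta^{-3})$ with $\zeta\in\bbF_9$ of order 8. Then $\lambda^4$ is scalar, and $\lambda$ acts by $\zeta^2,\zeta^{-2}$ on $E/Z$ and by $\zeta^4=-1$ on $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stuck}]
By (L2), $A_N$ contains a nondegenerate non-split subspace $V$ of dimension 4. It has ten isotropic lines. They span $V$, and no two are orthogonal. From now on $v,v',v''$ span distinct lines among these ten. Since $R_{-v}=-R_v$ and $C(-v)=C(v)$, we may assume for any given pair that $(v,v')\equiv1/3$.

We have $n_v\ge6$ by Lemma \ref{code}(3), so $R_{v'}$ is nonempty. Applying Lemma \ref{code}(1) to a root of $R_{v'}$, we see that
$$6\le n_v\le9$$
and that $C(v)$ acts freely on $R_{v'}$. By Lemma \ref{ranks}(3), $G$ acts faithfully on $M_v$.

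\medskip\noindent
Case 1: $n_v=9$ for some $v$.

By Lemma \ref{code}(1), every root of $R_{v'}$ lies in $M_v$ and has the form
$$x_a=-\tfrac13(\omega^{a_1},\dots,\omega^{a_9}),\qquad a\in\bbF_3^9.$$
If $x_a,x_b\in R_{v'}$, then $x_a-x_b=(\rho_{a-b}-1)x_b$ lies in $N$ and has class $a-b$. So $a-b\in C(v)$. Thus $C(v)$ acts simply transitively on $R_{v'}$, and $3n_{v'}$ is a power of 3. It follows that $n_{v'}=9$. Hence all ten spaces $M_v$ are equal to one space $M$, and each $C(v)$ has order 27 and is simply transitive on each of the other nine sets $R_{v'}$.

If $c$ has weight $w$, then $(x_a,\rho_cx_a)=2-w/3$. So the stabilizer in $C(v)$ of any triple of $R_{v'}$ consists of zero and the words of weight 9. This stabilizer $Z$ has order 3. It rotates every triple of $R_{v'}$ and is trivial on $M^\perp$, so it lies in $C(v')$, where it again consists of zero and the words of weight 9. Therefore $Z$ is independent of $v$, and $C(v)\cap C(v')=Z$ for every pair. The groups $C(v)$ being normal, we get
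\begin{equation}\label{comm}
[C(v),C(v')]\subset Z.
\end{equation}

Put $E=C(v)C(v')$, a normal subgroup of order $3^5$. A word of $C(v)$ which centralizes $C(v')$ has support invariant under a transitive group, so it lies in $Z$. Hence $E$ is extraspecial with center $Z$. It has exponent 3, being generated by elements of order 3.

A generator of $Z$ makes $M$ a complex vector space of dimension 9, which is an irreducible representation of $E$. The centralizer of $E$ in $G$ acts by scalars preserving $R_v$, so it equals $Z$. An automorphism of $E$ which is trivial on $E/Z$ is inner. Thus $G/E$ acts faithfully on $E/Z\cong\bbF_3^4$. By \eqref{comm}, each $C(v'')$ acts trivially on $E/Z$, so it lies in $E$. We obtain ten $G$-invariant Lagrangian planes $C(v)/Z$ in $E/Z$. They meet pairwise in zero, so they cover $E/Z$.

Let $F$ be the ring of endomorphisms of $E/Z$ preserving each of the ten planes. We recall the classical argument that $F$ is a field. Suppose that $\phi\in F$ kills a vector $x\ne0$. For $y$ outside the plane through $x$, the vector $\phi(y)=\phi(x+y)$ lies in two different planes, so it vanishes. Hence $\phi=0$. Thus $F$ is a finite division ring, so a field, and $G/E\subset F^*$ is cyclic.

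For $\lambda\in F$ we have $\langle x,\lambda x\rangle=0$ for all $x$, so $\lambda$ is self-adjoint. If $\lambda$ comes from $G$, then $\langle\lambda x,\lambda y\rangle=\pm\langle x,y\rangle$, according to its action on $Z$. Hence $\lambda^2=\pm1$, with the same sign. By the Schur--Zassenhaus theorem, $G$ is $E$ or one of the groups in Lemma \ref{subgroups}(2).

\medskip
From now on $n_v\le8$ for all ten lines, so every nontrivial $g\in C(v)$ has weight 6. Let $r\in R_{v'}$, and let $\bar r$ be its projection to $N_g\otimes\bbR$. Then $(r,gr)=2-\frac32\bar r^2$. By Lemma \ref{code}(1), there are only two possibilities:
\begin{itemize}
\item[(a)] $\bar r^2=4/3$, so that $(r,gr)=0$ and $g$ moves the triple of $r$;
\item[(b)] $r=\bar r$ and $n_v=6$, and exactly one coordinate of $r$ contributes $8/9$ to the norm.
\end{itemize}
If $|C(v)|\ge9$, then $n_v>6$, since all nonzero words have weight 6. So (a) always holds and $C(v)$ permutes the triples of $R_{v'}$ freely. This is impossible because $n_{v'}\le8$. Hence every $C(v)$ has order 3.

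\medskip\noindent
Case 2: the ten groups $C(v)$ are all equal to one group $\langle g\rangle$.

Since $g$ acts freely on each $R_v$, we have $n_v=6$ and $M_v=K\otimes\bbR$, where $K=N_g$. The lattice $N(v)\cap M_v$ has determinant $3^4$ and contains $K$ with index 3. So $\det K=3^6$. By \eqref{disc} and (L2), $A_K$ is a non-split quadratic space of dimension 6 over $\bbF_3$.

The group $(N^\vee\cap M_v)/K$ embeds isometrically in both $A_N$ and $A_K$, and its image in $A_N$ contains $V$. Thus $A_K=V\oplus V^\perp$, and $G$ is trivial on $V$. The plane $V^\perp$ is split, so its orthogonal group is $C_2^2$. Hence the kernel $G_1$ of the action of $G$ on $A_K$ satisfies $G/G_1\subset C_2^2$.

Let $f\in G_1$. Extend $f|_K$ by the identity on $K^\perp$. The resulting isometry $f'$ satisfies $(f'-1)N^\vee\subset K$, so it belongs to the saturated group $G$. By faithfulness $f'=f$, and so $N_f\subset K$. By Lemma \ref{ranks} and (L1), $f$ cannot have order 2, 5 or 7, and $N_f=K$ if $f$ has order 3. Thus $G_1$ is a 3-group acting freely on $K\setminus\{0\}$, and it is therefore cyclic. For a generator $f$ we have $(1-f)K^\vee\subset K$, so $|\det(1-f|_K)|\ge3^6$. This forces $f$ to have order 3. Now Lemma \ref{subgroups}(1) applies.

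\medskip\noindent
Case 3: $C(v)=\langle g\rangle$ and $C(v')=\langle g'\rangle$ are different.

These are normal subgroups with trivial intersection, so $g$ and $g'$ commute. We claim that $g'$ moves every triple of $R_v$. Otherwise some $r\in R_v$ satisfies (b) with $v$ and $v'$ interchanged. In the coordinates of $M_{v'}=\bbC^6$ we then have
$$r=x+\omega^{a_i}e_i,\qquad x=-\tfrac13(\omega^{a_1},\dots,\omega^{a_6})$$
for some $i$. The six vectors $x+\omega^{a_j}e_j$ have norm 2 and are congruent to $r$ modulo $N$, so they lie in $R_v$. Their orbits under $g'$ are six different triples, which span $M_{v'}$. Thus $g'\in C(v)$, a contradiction. The claim follows, and it gives $n_v=6$.

Choose the coordinates on $M_v=\bbC^6$ so that $g$ is the scalar $\omega$ and $g'$ is the permutation matrix $(123)(456)$. Let $\kappa$ be complex conjugation, and put
$$\alpha=(123),\quad\beta=(456),\quad s=(14)(25)(36),\quad\iota=(23)(56),$$
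$$a=\mathrm{diag}(\omega,\omega,\omega,1,1,1),\qquad b=\mathrm{diag}(1,1,1,\omega,\omega,\omega).$$
The isometries of $M_v$ which preserve $R_v$ and normalize $\langle g\rangle$ form the group $(C_3\wr\frakS_6)\rtimes\langle\kappa\rangle$. The normalizer of $\langle g'\rangle$ in it is
$$P\rtimes\langle s,\kappa,\iota\rangle,\qquad P=\langle a,b,\alpha,\beta\rangle\cong C_3^4,\qquad\langle s,\kappa,\iota\rangle\cong C_2^3.$$
After a change of coordinates by an element of $P$, we have $G=B\rtimes Q$ with $\langle g,g'\rangle\subset B\subset P$ and $Q\subset\langle s,\kappa,\iota\rangle$. The action on $P$ is diagonal, with the following signs.
$$\begin{array}{c|cccc}
&g=ab&g'=\alpha\beta&ab^{-1}&\alpha\beta^{-1}\\ \hline
s&+&+&-&-\\
\kappa&-&+&-&+\\
\iota&+&-&+&-
\end{array}$$
Thus $t=\kappa\iota$ inverts $P$, while each of the other six involutions has two eigenvalues $-1$. If $t\notin Q$, then $Q$ lies in a four-group not containing $t$. This four-group acts on $P$ by the regular representation, and Lemma \ref{subgroups}(1) applies.

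Assume that $t\in Q$. The space $N_B\otimes\bbR$ is a sum of $m$ planes, on each of which $B$ acts by rotations through a nontrivial character. As $t$ inverts $B$, its trace on this space is zero, so $m\le\rank N_t=8$. Each plane is moved by two thirds of the elements of $B$. Each nontrivial element moves at least six planes, by Lemma \ref{ranks}(1). Hence
$$6(|B|-1)\le\tfrac23\cdot8\,|B|,$$
which gives $B=\langle g,g'\rangle$.

It remains to show that $s\notin Q$. Then $Q$ acts faithfully on $B$, so $G\subset\frakS_3\times\frakS_3$, and Lemma \ref{subgroups}(1) applies again. Suppose that $s\in G$. A vector of $N_s\cap M_v$ has the form $(x,-x)$ with $x\in\bbC^3$. Its class is a multiple of $(1,\dots,1)$ by Lemma \ref{code}(3), so it is zero. Conversely, the vectors $\omega^j(e_i-e_{i+3})$ lie in $N$. Hence
$$N_s\cap M_v=\{(x,-x):x\in\calO^3\}\cong A_2(2)^3.$$
This is a primitive sublattice of corank 2 in $N_s$, and the 3-part of its discriminant group is $(\bbZ/3)^3$. But $N_s$ is unimodular at 3 by Lemma \ref{ranks}(2). This contradicts (L1).
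\end{proof}

\begin{theorem}\label{ss}
A finite group which acts symplectically on a supersingular K3 surface in characteristic $3$ also acts symplectically on $X_0$.
\end{theorem}

\begin{proof}
We prove this for admissible subgroups of $O(N_\sigma)$, by induction on $\sigma$. For $\sigma=1$ it is Theorem \ref{torelli}. For $\sigma\ge2$ we may assume that the group is saturated. If some $C(v)$ is trivial, apply Lemma \ref{descent}. Otherwise apply Proposition \ref{stuck} and Theorem \ref{OS}.
\end{proof}

\section{K3 surfaces of finite height}

In this section $X$ has finite height $h$, so that $h\le10$, and $G$ is a finite symplectic group of $X$. Let $W$ be the ring of Witt vectors of $k$. The crystal $H=H^2_{\rm crys}(X/W)$, with Frobenius $\Phi$, has a canonical decomposition by slopes
$$H=D\oplus H_1\oplus D^\vee$$
(see \cite[II.7.2]{Il} and \cite{Ja}). Here $D=H^2(X,W\calO_X)$ is the Cartier module of the formal Brauer group and has rank $h$. The summands $D$ and $D^\vee$ are isotropic and dual to each other. Their orthogonal complement is $H_1=T\otimes W$, where $T=H_1^{\Phi=3}$ is a unimodular $\bbZ_3$-lattice. The Hodge line $H^0(X,\Omega^2_X)$ lies in the reduction of $D^\vee$. The character of $G$ on $H$ is the same as on $l$-adic cohomology, $l\ne3$ (see \cite[Section 4]{DK1}).

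Let $G_0$ be the kernel of the action of $G$ on the formal Brauer group. It acts trivially on $D\oplus D^\vee$.

\begin{lemma}\label{cyclic}
The group $G/G_0$ is cyclic of order $1$, $3$ or $9$. If the order is $3$, then $h$ is even. If it is $9$, then $h=6$. An element of order $3$ outside $G_0$ has the eigenvalue $\omega$ with multiplicity $h$ on $D\oplus D^\vee$.
\end{lemma}

\begin{proof}
The endomorphisms of the formal Brauer group form the maximal order of a central division algebra of degree $h$ over $\bbQ_3$. The units acting trivially on the tangent space $H^2(X,\calO_X)$ form a pro-3-group. So $G/G_0$ is a finite 3-subgroup of a division algebra, and hence is cyclic, say of order $3^a$. If $a>0$, it generates a subfield of degree $2\cdot3^{a-1}$, and this degree divides $h$. An element of order 3 satisfies $u^2+u+1=0$ on $D$, and the last claim follows by duality.
\end{proof}

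For a Mukai group $A$, let $c(A)$ be the rank of the coinvariant lattice of a symplectic action on a complex K3 surface. It depends only on $A$ \cite{Mu} and is tabulated in \cite{Xi}. The next lemma is Jang's argument \cite{Ja}, applied to a group.

\begin{lemma}\label{lift}
There is a projective lifting of $X$ over $W$ to which all line bundles extend and on which $G_0$ acts symplectically. In particular, $G_0$ is a Mukai group, and $c(G_0)\le21-2h$.
\end{lemma}

\begin{proof}
In odd characteristic, formal liftings over $W$ correspond to isotropic direct summands of $H$ of rank one which reduce to the Hodge line. A line bundle extends if its class is orthogonal to the summand. An automorphism extends, uniquely, if it preserves the summand (see \cite[Section 2]{Og1} and \cite{Ja}). Choose the summand inside $D^\vee$. It is orthogonal to $\NS(X)\subset H_1$ and is fixed pointwise by $G_0$, which proves the first assertion. The inequality holds because $G_0$ fixes $D\oplus D^\vee$ and an ample class.
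\end{proof}

\begin{lemma}\label{prime}
If $h\ge2$, then the order of $G_0$ is prime to $3$.
\end{lemma}

\begin{proof}
We first show that, modulo squares in $\bbQ_3^*$,
\begin{equation}\label{det}
\det T=(-1)^{h+1}.
\end{equation}
This is an instance of Ogus's crystalline discriminant \cite{Og2}, and can be seen as follows. Let $U$ be the group $H^2_{\rm et}(\,\cdot\,,\bbQ_3(1))$ of the geometric generic fibre of a lifting. As a quadratic space it comes from the K3 lattice, so it has determinant $-1$. The Galois action on $\bigwedge^{22}U$ is crystalline and of order at most 2. It is therefore unramified, hence trivial. By the crystalline comparison theorem, the quadratic $\bbQ_3$-line $(\bigwedge^{22}H[1/3])^{\Phi=3^{22}}$ has determinant $-1$. On the other hand, this line is spanned by the exterior product of a basis of $T$, a basis of $D$, and the dual basis of $D^\vee$. That vector has norm $(-1)^h\det T$, and \eqref{det} follows.

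Suppose that $g\in G_0$ has order 3. By Lemma \ref{lift} and \cite{Ni}, the lattice $K=\NS(X)_g$ is negative definite of rank 12, with $A_K\cong\bbF_3^6$. The map $\NS(X)/3\to H/3H$ is injective \cite{Og1}, so $K\otimes\bbZ_3$ is primitive in $T$. Its orthogonal complement has rank $10-2h$. By (L1), we must have $h=2$, and the complement is $L(3)$ for a unimodular $\bbZ_3$-lattice $L$ of rank 6. By (L1) and (L2), the reduction of $L$ is non-split. A split space of dimension 6 has determinant $-1$, which is not a square in $\bbF_3$, so $\det L$ is a square. Since $\det K=3^6$, it follows that $\det T$ is a square. This contradicts \eqref{det}.
\end{proof}

\begin{lemma}\label{free}
Let $u\in G\setminus G_0$ have order $3$, and let $A\subset G_0$ be a tame subgroup centralized by $u$.
\begin{itemize}
\item[(1)] If $u$ fixes $X^a$ pointwise for every $a\in A\setminus\{1\}$, then $h|A|\le11$.
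\item[(2)] The group $A$ is not isomorphic to $C_2^3$ or $C_2\times C_4$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $a\ne1$ the set $X^a$ is finite \cite[Theorem 3.3]{DK1}. The formula of Deligne and Lusztig \cite[Theorem 3.2]{DL} gives
$$\Tr(u^ja\mid H^*(X,\bbQ_l))=\Tr(u^j\mid H^*(X^a,\bbQ_l))=\#X^a,\qquad j=0,1,2.$$
Let $U_\omega\subset H^2(X,\overline{\bbQ}_l)$ be the $\omega$-eigenspace of $u$. The formula shows that the character of $A$ on $U_\omega$ vanishes away from the identity. By Lemma \ref{cyclic},
$$\dim U_\omega=|A|\dim U_\omega^A\ge h|A|.$$
The $\omega^2$-eigenspace has the same dimension, so $\dim U_\omega\le11$.

(2) Suppose that $A$ is one of these groups. The stabilizer of a point is an abelian tame subgroup of $\SL_2(k)$, so it is cyclic. Let $Z\subset A$ be a maximal cyclic subgroup. Then $A/Z$ acts freely on $X^Z$. This set has 8 points if $|Z|=2$ and 4 points if $|Z|=4$ \cite[Theorem 3.3]{DK1}. In both cases it consists of two orbits. So $u$ preserves each orbit. It acts there as an element of the 2-group $A/Z$, hence trivially.

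The only element $a\ne1$ which does not generate a maximal cyclic subgroup is the nontrivial square in $C_2\times C_4$. It lies in two cyclic subgroups of order 4, whose fixed sets are disjoint and so fill $X^a$. Thus (1) applies and gives $8h\le11$. But $h$ is even.
\end{proof}

\begin{theorem}\label{finite}
Let $G$ be a finite symplectic group of a K3 surface of finite height $h$ in characteristic $3$. Then either $G$ acts symplectically on $X_0$, or $h=2$ and $G$ is isomorphic to $C_{15}$, $C_3\times D_8$ or $C_3\times D_{10}$.
\end{theorem}

\begin{proof}
If $G=G_0$, we are done by Lemma \ref{lift} and Theorem \ref{OS}. Otherwise $h$ is even, $G_0$ is tame by Lemma \ref{prime}, and $G=G_0\rtimes\langle g\rangle$ with $g$ of order 3 or 9.

\medskip\noindent
Case 1: $g$ has order 9.

Here $h=6$ and $c(G_0)\le9$, so $|G_0|\le2$ by \cite{Xi}. Suppose that $G_0$ contains an involution $a$. Then $g$ permutes the eight points of $X^a$, so $g^3$ fixes all of them. Lemma \ref{free}(1) gives $12\le11$. Hence $G=C_9$, which is a subgroup of $\PSU_4(3)$.

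\medskip
In the remaining cases $g$ has order 3 and $c(G_0)\le17$. According to \cite{Xi}, the Mukai groups of order prime to 3 with $c\le17$ are
\begin{gather*}
1,\quad C_2,\quad C_4,\quad C_2^2,\quad Q_8,\quad D_8,\quad C_5,\quad D_{10},\\
C_2^3,\quad C_2\times C_4,\quad C_2^4,\quad C_2\times D_8,\quad C_2^2{:}C_4,\quad C_4\circ Q_8,\quad C_2^2\wr C_2,\quad Q_8\circ Q_8.
\end{gather*}
Three groups will be useful: the Mukai group $\frakA_4\times\frakA_4$, the Mukai group $2^4{:}C_6=(C_2^2\wr C_2)\rtimes C_3$, and the image $\SL_2(3)\circ\SL_2(3)$ of $\SU_2(3)\times\SU_2(3)$ in $\PSU_4(3)$. All three act symplectically on $X_0$.

\medskip\noindent
Case 2: $g$ has order 3 and does not centralize $G_0$.

The groups in the list with an automorphism of order 3 are
$$C_2^2,\quad C_2^3,\quad C_2^4;\qquad Q_8,\quad C_4\circ Q_8,\quad Q_8\circ Q_8;\qquad C_2^2\wr C_2.$$
A Sylow 3-subgroup of the automorphism group is $C_3^2$ for $C_2^4$ and $Q_8\circ Q_8$, where it acts on the two factors $C_2^2$ or $Q_8$ separately. For the other five groups it is $C_3$. By Sylow's theorem, $G$ embeds in $\frakA_4\times\frakA_4$ for the first three groups, in $\SL_2(3)\circ\SL_2(3)$ for the next three, and in $2^4{:}C_6$ for the last.

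\medskip\noindent
Case 3: $G=C_3\times G_0$.

Every group in the second row of the list contains $C_2^3$ or $C_2\times C_4$, and is excluded by Lemma \ref{free}(2). If $G_0$ is a subgroup of $C_2^2$ or of $Q_8$, then $G$ embeds in $\frakA_4\times\frakA_4$ or in $\SL_2(3)\circ\SL_2(3)$. There remain $G_0=D_8$, $C_5$, $D_{10}$, for which $c=15,16,16$. Since $h$ is even and $c(G_0)\le21-2h$, we get $h=2$.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $3$. A finite group $G$ acts faithfully and symplectically on some K3 surface over $k$ if and only if it is isomorphic to a subgroup of one of
$$\PSU_4(3),\qquad 2^2.\frakA_{4,4},\qquad 2^4{:}\frakS_{3,3},\qquad C_3\times D_8,\qquad C_3\times D_{10}.$$
Such a group acts symplectically on the Fermat quartic unless it is
$$C_{15},\qquad C_3\times D_8\qquad\text{or}\qquad C_3\times D_{10}.$$
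A K3 surface with a symplectic action of one of these three groups has height $2$.
\end{theorem}

\begin{proof}
A K3 surface of infinite height has Picard number 22, by the Tate conjecture in odd characteristic \cite{MP}. So Theorems \ref{ss} and \ref{finite} cover all K3 surfaces. With Theorem \ref{OS} they show that $G$ is contained in one of the five groups. The first three act on $X_0$, and the last two are realized in Proposition \ref{examples} below.

It remains to check that $C_{15}$ and $C_3\times D_8$ are not contained in the first three groups. The groups $2^2.\frakA_{4,4}$ and $2^4{:}\frakS_{3,3}$ have order prime to 5. They are subgroups of $M_{23}$ \cite[Section 5]{DK1}, which has no element of order 12. The group $\PSU_4(3)$ has no element of order 15, and the centralizers of its elements of order 3 have orders $5832$, $972$, $972$ and $81$ \cite{ATLAS}. Only the first of these is divisible by 8. It is the centralizer $3^{1+4}{:}\SL_2(3)$ of a transvection, whose Sylow 2-subgroup is $Q_8$, not $D_8$.

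Thus none of the three groups acts symplectically on $X_0$. The assertion on the height now follows from Theorems \ref{ss} and \ref{finite}.
\end{proof}

Combining this with the classifications for $p\ge5$, we obtain a statement for all odd characteristics.

\begin{corollary}\label{odd}
Let $p$ be an odd prime. A finite group acts faithfully and symplectically on some K3 surface in characteristic $p$ if and only if either it acts in this way on the superspecial surface, or $p=3$ and it is $C_{15}$, $C_3\times D_8$ or $C_3\times D_{10}$.
\end{corollary}

\begin{proof}
For $p\ge5$ we only have to compare known lists with \cite[Theorem 1.2]{OS}. The tame case is \cite[Theorem 1.1]{OS}, and wild groups require $p\le11$ \cite[Theorem 2.1]{DK1}. The case $p=11$ is \cite[Corollary 1.4]{OS}. For $p=7$, the wild groups on other surfaces are subgroups of $C_2\times L_2(7)\subset2^4{:}\frakA_7$ \cite[Theorem 1.1]{WZ2}. For $p=5$, by \cite[Theorems 1.1 and 1.2]{Nu}, they lie in the Mukai group $M_{20}$, in one of the subgroups $\frakA_{3,5}$, $5{:}4$, $\frakA_6$, $C_{15}$ of $\frakA_8$, or in one of the subgroups $5^{1+2}_+{:}4$, $C_{10}$ of $\PSU_3(5)$. In each case the larger group acts symplectically on the superspecial surface.
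\end{proof}

\section{Examples of wild groups in characteristic 3}

For $n=4,5$ and $\lambda\in k^*$, let $X_{n,\lambda}$ be the minimal elliptic surface with Weierstrass equation
\begin{equation}\label{weier}
y^2=x^3-t^4x+\lambda(t^{6+n}+t^{6-n}).
\end{equation}
These are analogues of the surfaces of M. Kuwata \cite{Ku}, whose dihedral symmetry is well known. What is special to characteristic 3 is an additional symplectic automorphism of order 3.

\begin{proposition}\label{examples}
The surface $X_{n,\lambda}$ is a K3 surface with a symplectic action of $C_3\times D_{2n}$.
\end{proposition}

\begin{proof}
The coefficients of \eqref{weier} have degrees at most 8 and 12, and the discriminant is $t^{12}$. The substitution $(x,y,t)\mapsto(x/t^4,-y/t^6,1/t)$ preserves the equation and exchanges $0$ and $\infty$. So it suffices to examine the point $x=y=t=0$. It is smooth if $n=5$, and it is a rational double point of type $A_2$ if $n=4$. Hence $X_{n,\lambda}$ is a K3 surface.

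In the coordinates $\xi=x/t^2$, $\eta=y/t^3$, the equation and the regular 2-form become
$$\eta^2=\xi^3-\xi+\lambda(t^n+t^{-n}),\qquad\frac{dx\wedge dt}{y}=\frac{d\xi\wedge dt}{\eta\,t}.$$
Let $\zeta\in k$ be a primitive $n$-th root of unity. Both the equation and the form are preserved by the three maps
$$(\xi,\eta,t)\mapsto(\xi+1,\eta,t),\qquad(\xi,\eta,t)\mapsto(\xi,\eta,\zeta t),\qquad(\xi,\eta,t)\mapsto(\xi,-\eta,t^{-1}).$$
They generate $C_3\times D_{2n}$. They are automorphisms of $X_{n,\lambda}$, since a birational self-map of a K3 surface is biregular.
\end{proof}

By Theorem \ref{main}, every surface $X_{n,\lambda}$ has height exactly 2.

\end{document}
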